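\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\mysubsection}[1]{\medskip\noindent{\bf #1}\smallskip}
\DeclareMathOperator{\nw}{nw}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}

\title{The class $C(\omega_1)$ and Tkachenko's problem on net weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy proved that, under the super stick principle, all regular spaces in the class $C(\omega_1)$ have countable networks. We settle whether this remains true under PFA, and whether $C(\omega_1)$ can consistently be weakened to $R(X^\omega)=\omega$. Both answers are negative. We construct in ZFC a 0-dimensional semimetrizable space $X$ that has no countable network, although $X^\omega$ has no uncountable weakly separated subspace. This solves a problem of Tkachenko from 1978. Under $MA_{\omega_1}$ the same space is in $C(\omega_1)$, which answers a question of Hart and Kunen. We also generalize the super stick theorem, and show that in it super stick cannot be replaced by stick.
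\end{abstract}

\maketitle

\section{Introduction}

Our set-theoretic notation is that of \cite{Kunen}. Regular ($T_3$) spaces are assumed to be Hausdorff, and $\nw(X)$ is the net weight of $X$.

A space $Y$ is {\em weakly separated} if its points $y$ have neighborhoods $U(y)$ such that no two distinct points $y,z$ satisfy both $y\in U(z)$ and $z\in U(y)$. We write $R(X)=\omega$ if $X$ has no uncountable weakly separated subspace. In that case $X$ is hereditarily separable and hereditarily Lindel\"of. Tkachenko \cite{Tka} asked whether a regular space with $R(X)=\omega$, or at least with $R(X^\omega)=\omega$, must have a countable network. The following classes were studied in \cite{JSS}. The class $C(\omega_1)$ first appeared in \cite{HK}, under the name suHG.

\begin{definition}
$X\in C(\kappa)$ means that whenever open sets $U(y)\ni y$ are assigned to the points of some $Y\in[X]^\kappa$, there is $Z\in[Y]^\kappa$ with $Z\subset U(z)$ for all $z\in Z$. $X\in N(\omega_1)$ means that all subspaces of $X$ of size $\omega_1$ have countable networks.
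\end{definition}

We have
\[
\nw(X)=\omega\ \Rightarrow\ X\in N(\omega_1)\ \Rightarrow\ X\in C(\omega_1)\ \Rightarrow\ R(X^\omega)=\omega .
\]
Here is what has been known about reversing these implications for regular spaces.

\begin{enumerate}[(a)]
\item\label{k:jss} Juh\'asz, Soukup and Szentmikl\'ossy \cite[Theorem 1.5]{JSS}: super stick, a consequence of CH, implies $\nw(X)=\omega$ for all $X\in C(\omega_1)\cap T_3$.
\item\label{k:dj} Dow and Juh\'asz \cite{DJ}: the same conclusion holds after adding Cohen reals to a model of CH, and more generally after forcing over such a model with a ``finally property K'' poset. For Hausdorff spaces it fails in ZFC.
\item\label{k:tod} Todorcevic \cite[Theorems 3.5 and 3.7]{Tod}: if $\bb=\omega_1$, there is a regular $X$ with $R(X^\omega)=\omega<\nw(X)$. If $\bb>\omega_2$, there is such an $X$ in $N(\omega_1)$.
\item Hajnal and Juh\'asz \cite{HJ}, Ciesielski \cite{Cie}, Hart and Kunen \cite{HK}: examples of uncountable net weight in $C(\omega_1)$ exist in various particular models of $MA_{\omega_1}$.
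\item\label{k:ma} Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS96}: under $MA_{\omega_1}$, if $X$ has size and weight at most $\omega_1$, then $R(X^\omega)=\omega$ implies $\nw(X)=\omega$.
\item\label{k:gru} Gruenhage \cite{Gru}: under PFA, a cometrizable space whose square has countable spread has a countable network.
\end{enumerate}

So the case $\bb=\omega_2$, which includes PFA, was left open. As recorded in \cite{JSS}, no ZFC example with $R(X)=\omega<\nw(X)$ was known, and neither was the answer to the question of \cite{HK} whether PFA yields a regular space of uncountable net weight in $C(\omega_1)$. Our two main results settle these problems.

\begin{theorem}\label{tm:zfc}
In ZFC, there is a 0-dimensional, semimetrizable (hence first countable) $T_2$-space $X$ with $R(X^\omega)=\omega<\nw(X)$.
\end{theorem}

\begin{theorem}\label{tm:ma}
If $MA_{\omega_1}$ holds, then the space of Theorem \ref{tm:zfc} is in $N(\omega_1)$. If every ccc poset has property K, then it is in $C(\omega_1)$. In particular, PFA implies that there is a regular space of uncountable net weight in $C(\omega_1)$.
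\end{theorem}

Thus $C(\omega_1)$ cannot be replaced by $R(X^\omega)=\omega$ in \eqref{k:jss} under any consistent hypothesis, and cometrizability cannot be omitted from \eqref{k:gru}. Theorem \ref{tm:zfc} also answers Arhangel'skii's question (see \cite{Pearl}) whether ZFC provides a regular semi-stratifiable Lindel\"of space of uncountable net weight. Under CH such spaces go back to Berney \cite{Ber} and Michael \cite{Mic}.

Next we generalize \eqref{k:jss} itself. Let $\widehat z(X)$, resp.\ $\widehat h(X)$, be the least cardinal that is not the size of a left-separated, resp.\ right-separated, subspace of $X$.

\begin{definition}
For $\mu\le\kappa$, the principle $\Sigma(\kappa,\mu)$ asserts that there is a family $\mc S$ of at most $\kappa$ bounded subsets of $\kappa$ such that
\[
\forall I\in[\kappa]^\kappa\ \exists J\in[I]^\kappa\ \forall T\in[J]^{<\mu}\ \exists S\in\mc S\ \ (T\subset S\subset I).
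\]
\end{definition}

Super stick is $\Sigma(\omega_1,\omega_1)$.

\begin{theorem}\label{tm:pos}
Let $\kappa>\omega$, $X\in C(\kappa)\cap T_3$ and $\mu=\min\{\widehat z(X),\widehat h(X)\}$. If $\Sigma(\kappa,\mu)$ holds, then $\nw(X)<\kappa$.
\end{theorem}

For $\kappa=\omega_1$ this is just \eqref{k:jss}, and our last result shows that the obvious weakening of its hypothesis does not suffice. {\em Stick} says that there are $\omega_1$ countably infinite subsets of $\omega_1$ such that each uncountable subset of $\omega_1$ includes one of them.

\begin{theorem}\label{tm:stick}
It is consistent with stick that there is a 0-dimensional $T_2$-space in $C(\omega_1)$ of size $\omega_1$, no uncountable subspace of which has a countable network.
\end{theorem}

This also gives a negative answer to Problem (3) of \cite{JSS}. We leave two problems open.
\begin{enumerate}[(1)]
\item Is there in ZFC a space as in Theorem \ref{tm:zfc} that has size $\omega_1$, if we ask only for regularity? By \eqref{k:ma}, it cannot always be first countable.
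\item Is the conclusion of \eqref{k:jss} equivalent to a natural combinatorial principle?
\end{enumerate}

\section{One condition implying $\nw(X)<\kappa$}

If $\kappa^{<\mu}=\kappa$, then $\cf(\kappa)\ge\mu$, so $[\kappa]^{<\mu}$ witnesses $\Sigma(\kappa,\mu)$. For regular $\kappa$, the principle $\Sigma(\kappa)$ of \cite{JSS} is $\Sigma(\kappa,\kappa)$, and it implies $\Sigma(\kappa,\mu)$ for all $\mu\le\kappa$. So Theorem \ref{tm:pos} includes Theorems 2.1, 2.2 and 2.5 of \cite{JSS}, and it removes the assumption on the weight from the second of these. Both points were raised as questions there. The proof is a small modification of theirs: we diagonalize only against intersections of the neighborhoods already chosen, instead of against all $G_{<\mu}$-sets.

\begin{proof}[Proof of Theorem \ref{tm:pos}]
Suppose $\nw(X)\ge\kappa$, and let $\{S_\zeta:\zeta<\kappa\}$ witness $\Sigma(\kappa,\mu)$. We choose points $x_\alpha$ and open sets $U_\alpha\ni x_\alpha$ for $\alpha<\kappa$ by recursion. Let $\mc N_\alpha$ consist of the singletons $\{x_\nu\}$ for $\nu<\alpha$, and of the sets
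\[
F_\zeta=\overline{\{x_\nu:\nu\in S_\zeta\}},\qquad G_\zeta=\bigcap_{\nu\in S_\zeta}U_\nu
\]
for $\zeta<\alpha$ with $S_\zeta\subset\alpha$. This family is too small to be a network. By regularity, we can choose $x_\alpha\in U_\alpha$ so that no $N\in\mc N_\alpha$ satisfies $x_\alpha\in N\subset\overline{U_\alpha}$.

The points $x_\alpha$ are distinct, so there is $I\in[\kappa]^\kappa$ with $x_\alpha\in U_\nu$ for all $\alpha,\nu\in I$. Let $J\subset I$ be given by $\Sigma(\kappa,\mu)$. If $\mu=\widehat z(X)$, take $T\in[J]^{<\mu}$ such that $\{x_\nu:\nu\in T\}$ is dense in $\{x_\nu:\nu\in J\}$. Otherwise $\mu=\widehat h(X)$, and we take $T\in[J]^{<\mu}$ with $\bigcap_{\nu\in T}\overline{U_\nu}=\bigcap_{\nu\in J}\overline{U_\nu}$.

Pick $\zeta$ with $T\subset S_\zeta\subset I$. Put $N=F_\zeta$ in the first case and $N=G_\zeta$ in the second. Either way, $x_\alpha\in N\subset\overline{U_\alpha}$ for every $\alpha\in J$. But $N\in\mc N_\alpha$ for all large $\alpha$, a contradiction.
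\end{proof}

\section{Spaces built from graphs}

In this section we attach a graph and a topology to a simple combinatorial structure. As usual, $\le^*$ and $<^*$ denote the relations on $\omega^\omega$ of being $\le$, resp.\ $<$, at all but finitely many places. Boundedness refers to $\le^*$.

\begin{definition}
A {\em frame} consists of a set $X$, a point $o\in X$, maps $f_m:X\to X$ for $m<\omega$, and functions $r_x,\,l^x_j,\,u^x_j\in\omega^\omega$ for $x\in X$ and $j<\omega$, such that
\begin{enumerate}[(1)]
\item $x\mapsto r_x$ is one-one;
\item $f_m(o)=o$ for all $m$;
\item there is an ordinal valued function $\rk$ on $X$ with $\rk(f_m(x))<\rk(x)$ for all $x\ne o$ and all $m$.
\end{enumerate}
\end{definition}

For distinct $x,y\in X$ put $\Delta(x,y)=\min\{k:r_x(k)\ne r_y(k)\}$.

\begin{definition}\label{df:graph}
The {\em graph} of the frame is defined by recursion on $\max\{\rk(x),\rk(y)\}$. We let $x\sim y$ iff $x,y,o$ are three distinct points and, with
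\[
k=\Delta(x,y),\qquad b=\max\{r_x(k),r_y(k)\},
\]
the following hold:
\begin{enumerate}[(A)]
\item for each $j\le k$ there is $i$ with $k\le i\le b$ such that $l^x_j(i)>u^y_j(i)$ or $l^y_j(i)>u^x_j(i)$;
\item $f_m(x)\not\sim f_m(y)$ for all $m<k$.
\end{enumerate}
\end{definition}

Clause (A) is an oscillation condition of the kind used in \cite{Tod}. Clause (B) is the new ingredient. It says that an edge between two nearby points rules out edges between their predecessors.

\mysubsection{The topology of a frame}

Let $\{h_p:p<\omega\}$ list all finite compositions of the maps $f_m$, including the identity. Let $\{\varphi_p:p<\omega\}$ list all functions $\varphi\circ h_q$, where $\varphi$ is the characteristic function of $\{o\}$ or one of the functions $x\mapsto r_x(i)$, $x\mapsto l^x_j(i)$, $x\mapsto u^x_j(i)$. We give $X$ the topology generated by the sets
\[
\{z:\varphi_p(z)=v\},\qquad \{z:h_p(z)\sim y\}\qquad(p,v<\omega,\ y\in X)
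\]
and their complements. It is 0-dimensional and $T_2$. For $x\in X$ and $n<\omega$, the set
\[
V_n(x)=\{z\in X:\ \varphi_p(z)=\varphi_p(x)\text{ and }h_p(z)\not\sim h_p(x)\text{ for all }p<n\}
\]
is a clopen neighborhood of $x$.

\begin{lemma}\label{lm:base}
$\{V_n(x):n<\omega\}$ is a neighborhood base at $x$, and $X$ is semimetrizable.
\end{lemma}

\begin{proof}
For the first statement it suffices to prove the following, by induction on $\rk(y)$. For every $h\in\{h_p:p<\omega\}$ and every $x\in X$, if $n$ is large enough then
\begin{equation}\label{eq:const}
\forall z\in V_n(x)\ \big(h(z)\sim y\iff h(x)\sim y\big).
\end{equation}
Put $w=h(x)$. If $y=o$ or $w=y$ or $w=o$, then for large $n$ both sides of the equivalence are false. (In the last case, $h(z)=o$ for all $z\in V_n(x)$.)

So let $w,y,o$ be distinct, and let $k$ and $b$ be computed from $w$ and $y$ as in Definition \ref{df:graph}. If $n$ is large and $z\in V_n(x)$, then $h(z)\ne o$ and $r_{h(z)}\rest(k+1)=r_w\rest(k+1)$. Hence $h(z)\ne y$, and the pair $h(z),y$ yields the same $k$ and $b$. For large $n$ we also have
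\[
l^{h(z)}_j(i)=l^w_j(i),\qquad u^{h(z)}_j(i)=u^w_j(i)\qquad(j\le k,\ i\le b),
\]
so (A) holds for $h(z),y$ iff it holds for $w,y$. The same is true of (B), by the induction hypothesis applied to the point $f_m(y)$ and the map $f_m\circ h$ for each $m<k$. This proves \eqref{eq:const}.

Finally, $z\in V_n(x)$ iff $x\in V_n(z)$. So $\varrho(x,z)=\inf\{2^{-n}:z\in V_n(x)\}$ is a compatible semimetric.
\end{proof}

\begin{lemma}\label{lm:chrom}
If $\nw(X)=\omega$, then the graph of the frame is countably chromatic.
\end{lemma}

\begin{proof}
Color $x$ by a member $N$ of a countable network such that $x\in N\subset\{z:z\not\sim x\}$.
\end{proof}

\mysubsection{Excluding weakly separated subspaces}

For $t\in\omega^\omega$ let
\[
X_t=\{x\in X:\ l^x_j\le^* t\le^* u^x_j\text{ for some }j<\omega\}.
\]

\begin{lemma}\label{lm:Xt}
Each $X_t$ is a countable union of sets that span no edge.
\end{lemma}

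\begin{proof}
For $x\in X_t$ choose $j\le k_0<\omega$ such that $l^x_j(i)\le t(i)\le u^x_j(i)$ for all $i\ge k_0$. Color $x$ by $\seq{j,k_0,r_x\rest k_0}$. If $x\ne y$ have this same color, then $\Delta(x,y)\ge k_0\ge j$, and (A) fails for $j$.
\end{proof}

Call $\seq{x_\alpha:\alpha<\omega_1}$ a {\em chain} if $x_\alpha\in\{f_m(x_\beta):m<\omega\}$ whenever $\alpha<\beta$.

\begin{lemma}\label{lm:key}
Assume that
\begin{equation}\tag{$\dagger$}
\parbox{0.8\textwidth}{every one-one $\omega_1$-sequence in $X$ has an uncountable subsequence that is either a chain or included in some $X_t$.}
\end{equation}
Then $R(X^\omega)=\omega$.
\end{lemma}

\begin{proof}
We first show that for any $d<\omega$ and any points $x^\alpha_i\in X$ ($\alpha<\omega_1$, $i<d$),
\begin{equation}\label{eq:amalg}
\text{there are $\alpha\ne\beta$ such that $x^\alpha_i\not\sim x^\beta_i$ for all $i<d$.}
\end{equation}
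Thin out $\omega_1$ finitely many times, using $(\dagger)$ and Lemma \ref{lm:Xt}. We may then assume that for each $i<d$ the sequence $\seq{x^\alpha_i:\alpha<\omega_1}$ either spans no edge (this covers the constant sequences) or is a chain. Let $D$ be the set of those $i$ for which it is a chain.

Take pairwise disjoint sets
\[
a_\nu=\{a_\nu(0)<\dots<a_\nu(d)\}\subset\omega_1\qquad(\nu<\omega_1).
\]
For $i\in D$ and $p<q\le d$ choose $m=m_\nu(i,p,q)$ with
\[
f_m\big(x_i^{a_\nu(q)}\big)=x_i^{a_\nu(p)} .
\]
Let $k_\nu<\omega$ exceed all values of $m_\nu$. There are $\nu\ne\mu$ with $m_\nu=m_\mu$ and $k_\nu=k_\mu=k$, such that for all $i<d$ and $q\le d$ the functions $r_x$ of the two points $x_i^{a_\nu(q)}$ and $x_i^{a_\mu(q)}$ agree below $k$.

Suppose that $i\in D$ and $x_i^{a_\nu(q)}\sim x_i^{a_\mu(q)}$. The value of $\Delta$ at this pair is at least $k$, so (B) gives $x_i^{a_\nu(p)}\not\sim x_i^{a_\mu(p)}$ for every $p<q$. Therefore each $i<d$ produces an edge for at most one $q$. As there are $d+1$ values of $q$, for one of them no $i$ produces an edge. So \eqref{eq:amalg} holds with $\alpha=a_\nu(q)$ and $\beta=a_\mu(q)$.

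Now let neighborhoods be assigned to distinct points $z^\alpha\in X^\omega$, $\alpha<\omega_1$. By Lemma \ref{lm:base}, after shrinking and thinning out we may assume that, for a fixed $n$, the neighborhood of $z^\alpha$ is
\[
\{z\in X^\omega:z(i)\in V_n(z^\alpha(i))\text{ for all }i<n\},
\]
and that the values $\varphi_p(z^\alpha(i))$ for $p,i<n$ do not depend on $\alpha$. Apply \eqref{eq:amalg} to the $n^2$-tuples $\seq{h_p(z^\alpha(i)):p,i<n}$. We obtain $\alpha\ne\beta$ such that each of $z^\alpha,z^\beta$ lies in the neighborhood of the other.
\end{proof}

\section{A ZFC space with $R(X^\omega)=\omega<\nw(X)$}

By Lemmas \ref{lm:base}, \ref{lm:chrom} and \ref{lm:key}, Theorem \ref{tm:zfc} follows from the next result.

\begin{theorem}\label{tm:frame}
There is a frame that satisfies $(\dagger)$ and whose graph is not countably chromatic.
\end{theorem}

We start with two standard facts.

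\begin{fact}\label{fc:unb}
If an unbounded set $Z\subset\omega^\omega$ is partitioned into countably many pieces, then there are a piece $Z'$, $k<\omega$ and $\sigma\in\omega^k$ such that $\{r(k):r\in Z',\ r\rest k=\sigma\}$ is infinite.
\end{fact}

\begin{proof}
Some piece is unbounded, so the tree of the initial segments of its members is not finitely branching.
\end{proof}

Fix an unbounded, $<^*$-increasing sequence $\seq{g_\gamma:\gamma<\bb}$ in $\omega^\omega$. The next fact goes back to Rothberger.

\begin{fact}\label{fc:gap}
Let $\eta<\bb$ and $\cf(\eta)>\omega$. Then there are an uncountable regular cardinal $\lambda_\eta$ and a $<^*$-decreasing sequence $\seq{w^\eta_\beta:\beta<\lambda_\eta}$ of upper bounds of $\{g_\gamma:\gamma<\eta\}$ such that no $t\in\omega^\omega$ satisfies
\begin{equation}\label{eq:interp}
g_\gamma\le^* t\le^* w^\eta_\beta\quad\text{for all $\gamma<\eta$ and $\beta<\lambda_\eta$.}
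\end{equation}
\end{fact}

\begin{proof}
Continue a $<^*$-decreasing sequence of upper bounds for as long as possible. It is non-empty because $\eta<\bb$. No upper bound $t$ is $\le^*$ all of its terms, since otherwise we could append $\max(t-1,0)$. In particular, it has no last term.

Suppose it has a cofinal subsequence $\seq{v_n:n<\omega}$, and put $v'_n=\min_{m\le n}v_m$. For $\gamma<\eta$ choose $e_\gamma\in\omega^\omega$ such that $g_\gamma(i)\le v'_n(i)$ whenever $i\ge e_\gamma(n)$. Take a strictly increasing $e$ with $e(0)=0$ that bounds all the $e_\gamma$. Let $t(i)=v'_n(i)$ for $e(n)\le i<e(n+1)$. Then $t$ is an upper bound that is $\le^*$ every $v_n$, a contradiction. So the cofinality $\lambda_\eta$ of our sequence is uncountable, and a cofinal subsequence of this length is as required.
\end{proof}

The proof of Theorem \ref{tm:frame} splits into two cases. The first is a semimetrizable variant of Todorcevic's use of gaps with a long side, see \eqref{k:tod}. The second is the one that occurs under PFA.

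\mysubsection{Case 1: there is $\eta<\bb$ with $\cf(\eta)>\omega$ and $\max\{\cf(\eta),\lambda_\eta\}\ge\omega_2$}

Fix such an $\eta$, and write $\lambda$ and $w_\beta$ for $\lambda_\eta$ and $w^\eta_\beta$. Let $X=\{o\}\cup(\eta\times\lambda\times\omega^\omega)$. Let every $f_m$ be constant with value $o$, and let $r_o,l^o_j,u^o_j$ be identically $0$. For $x=\seq{\gamma,\beta,a}$ put
\[
r_x(i)=2^{g_\gamma(i)}\,3^{w_\beta(i)}\,5^{a(i)},\qquad l^x_j=g_\gamma,\qquad u^x_j=w_\beta .
\]
This is a frame. Any $\omega_1$ points other than $o$ lie in a single $X_t$: take $t=g_\gamma$ with $\gamma<\eta$ large if $\cf(\eta)\ge\omega_2$, and $t=w_\beta$ with $\beta$ large if $\lambda\ge\omega_2$. So $(\dagger)$ holds.

Let $c:X\to\omega$. By Fact \ref{fc:unb}, for each $\seq{\gamma,\beta}\in\eta\times\lambda$ there are $e,k<\omega$ and $\sigma\in\omega^k$ such that
\[
\{r_x(k):\ x\in\{\gamma\}\times\{\beta\}\times\omega^\omega,\ c(x)=e,\ r_x\rest k=\sigma\}
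\]
is infinite. The product order on $\eta\times\lambda$ is countably directed, so the same $e,k,\sigma$ work on a cofinal set $E\subset\eta\times\lambda$.

There are $\seq{\gamma,\beta},\seq{\gamma',\beta'}\in E$ and $i\ge k$ with $g_{\gamma'}(i)>w_\beta(i)$. Indeed, otherwise $t(i)=\min\{w_\beta(i):\seq{\gamma,\beta}\in E\}$ would satisfy \eqref{eq:interp}. Choose first $y=\seq{\gamma',\beta',a'}$ and then $x=\seq{\gamma,\beta,a}$, both of color $e$, such that
\[
r_x\rest k=r_y\rest k=\sigma\quad\text{and}\quad r_x(k)>\max\{i,r_y(k)\}.
\]
Then $\Delta(x,y)=k$, the number $i$ witnesses (A) for every $j$, and (B) is trivial. So $x\sim y$ and $c(x)=c(y)$. This finishes Case 1.

\mysubsection{Case 2: $\cf(\eta)=\lambda_\eta=\omega_1$ for all $\eta<\bb$ of uncountable cofinality}

Now $\kappa=\bb$ is either $\omega_1$ or $\omega_2$. Our points will be the ordinals below $\kappa$. As in the Hausdorff example of \cite{DJ}, the trace of each suitable countable elementary submodel will be attached to many points.

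Call a countable set $S\subset\kappa$ {\em tame} if $0\in S$, and $S\cap\eta$ is cofinal in $\eta$ for every $\eta\in S$ with $\cf(\eta)\le\omega$. (For a successor $\eta$ this means $\eta-1\in S$.) The tame sets include a club in $[\kappa]^{\le\omega}$.

There is a stationary subset of $[\kappa]^{\le\omega}$ of size $\kappa$. If $\kappa=\omega_1$, take the countable ordinals. If $\kappa=\omega_2$, fix bijections $\pi_\alpha:\omega_1\to\alpha$ for $\omega_1\le\alpha<\omega_2$, and take the sets $\pi_\alpha[\delta]$ for $\delta<\omega_1$. So we may fix a stationary family $\mc C$ of $\kappa$ many tame sets, with $\{0\}\in\mc C$. For each $S\in\mc C$ fix a listing $S=\{s^S_m:m<\omega\}$, with repetitions allowed.

Choose sets $S_\xi\in\mc C$ with $S_\xi\subset\xi$ for $0<\xi<\kappa$, in such a way that every $S\in\mc C$ equals $S_\xi$ for $\kappa$ many $\xi$. To do this, split $\kappa$ into unbounded sets indexed by $\mc C$. If $\xi$ is in the set indexed by $S$, let $S_\xi=S$ when $S\subset\xi$, and $S_\xi=\{0\}$ otherwise.

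Let $X=\kappa$, $o=0$, $\rk(\xi)=\xi$ and $r_\xi=g_\xi$. Let $f_m(0)=0$, and let $l^0_j,u^0_j$ be identically $0$. For $\xi>0$ put
\[
f_m(\xi)=s^{S_\xi}_m,\qquad l^\xi_0=g_{\sup S_\xi},\qquad u^\xi_0=g_\xi .
\]
If $\eta=f_m(\xi)$ has uncountable cofinality, put
\[
l^\xi_{m+1}=g_{\sup(S_\xi\cap\eta)},\qquad u^\xi_{m+1}=w^\eta_{\sup(S_\xi\cap\omega_1)} .
\]
Otherwise let $l^\xi_{m+1}$ be identically $1$ and $u^\xi_{m+1}$ identically $0$. This defines a frame.

\begin{claim}
This frame satisfies $(\dagger)$.
\end{claim}

\begin{proof}
We first check that
\begin{equation}\label{eq:omit}
\text{if $\gamma<\xi$ and $\gamma\notin S_\xi$, then $\xi\in X_{g_\gamma}$.}
\end{equation}
If $S_\xi\subset\gamma$, then $l^\xi_0\le^* g_\gamma\le^* u^\xi_0$. Otherwise let $\eta=f_m(\xi)$ be the least element of $S_\xi$ above $\gamma$. Then $S_\xi\cap\eta\subset\gamma<\eta$, so $\cf(\eta)>\omega$ by tameness. Hence $l^\xi_{m+1}\le^* g_\gamma\le^* u^\xi_{m+1}$.

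A one-one $\omega_1$-sequence in $\kappa$ has an increasing subsequence $\seq{\xi_\alpha:\alpha<\omega_1}$ of non-zero ordinals. If for some $\alpha$ there are uncountably many $\beta>\alpha$ with $\xi_\alpha\notin S_{\xi_\beta}$, then by \eqref{eq:omit} all these $\xi_\beta$ lie in $X_{g_{\xi_\alpha}}$. If not, then each $\xi_\alpha$ belongs to $S_{\xi_\beta}$ for all but countably many $\beta$. In that case we can select a chain by recursion.
\end{proof}

\begin{claim}
The graph of this frame is not countably chromatic.
\end{claim}

\begin{proof}
Call $A\subset\kappa\setminus\{0\}$ {\em large} if every countable subset of $\kappa$ is included in $S_\zeta$ for some $\zeta\in A$, and {\em small} otherwise. The small sets form a $\sigma$-ideal.

Let $c:\kappa\to\omega$. As $\mc C$ is stationary, for a large regular $\theta$ there is a countable $M\prec H(\theta)$ that contains $c$ and all the objects fixed above, and for which $S=M\cap\kappa\in\mc C$. Put $\delta=M\cap\omega_1$ and $s_m=s^S_m$.

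The set $\{g_\xi:S_\xi=S\}$ is unbounded. By Fact \ref{fc:unb}, there are $e,k<\omega$ and $\sigma\in\omega^k$ such that $g_\xi(k)$ takes infinitely many values as $\xi$ ranges over
\[
W=\{\xi:\ S_\xi=S,\ c(\xi)=e,\ g_\xi\rest k=\sigma\}.
\]
The set
\[
A=\{\zeta>0:\ c(\zeta)=e,\ g_\zeta\rest k=\sigma,\ f_m(\zeta)=s_m\text{ for all }m<k\}
\]
belongs to $M$ and includes $W$. It is large. Otherwise its smallness would be witnessed by a countable set in $M$, but such a set is included in $S=S_\xi$ for any $\xi\in W$. Choose $v<\omega$ such that $A_0=\{\zeta\in A:g_\zeta(k)=v\}$ is large. Clearly, $A_0\in M$.

We now find large sets $A_0\supset A_1\supset\dots\supset A_k$ in $M$, and numbers $i_1,\dots,i_k\ge k$, such that for all $m<k$
\begin{equation}\label{eq:osc}
l^\zeta_{m+1}(i_{m+1})>u^\xi_{m+1}(i_{m+1})\quad\text{whenever $\zeta\in A_{m+1}$ and $\xi\in W$.}
\end{equation}
Suppose $A_m$ is given, and let $\eta=s_m\in M$. If $\cf(\eta)\le\omega$, take $A_{m+1}=A_m$ and $i_{m+1}=k$. Otherwise $u^\xi_{m+1}=w^\eta_\delta$ for all $\xi\in W$. For $i,n<\omega$ the set
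\[
B(i,n)=\{\zeta\in A_m:l^\zeta_{m+1}(i)>n\}
\]
belongs to $M$. So it suffices to find $i\ge k$ for which $B(i,w^\eta_\delta(i))$ is large.

Assume that there is no such $i$. For $i\ge k$ let $t(i)$ be the least $n$ for which $B(i,n)$ is small, and for $i<k$ let $t(i)=0$. Then $t\in M$ and $t\le w^\eta_\delta$. Hence $t\le^* w^\eta_\beta$ for all $\beta<\delta$, and by elementarity for all $\beta<\omega_1$. On the other hand, $A_m\setminus\bigcup_{i\ge k}B(i,t(i))$ is large. So for any $\gamma<\eta$ it has an element $\zeta$ with $\gamma\in S_\zeta$, and then
\[
g_\gamma\le^* g_{\sup(S_\zeta\cap\eta)}=l^\zeta_{m+1}\le^* t .
\]
Thus $t$ satisfies \eqref{eq:interp}, which is impossible. This completes the recursion.

Since $A_k$ is large, the ordinals $\sup S_\zeta$ for $\zeta\in A_k$ are cofinal in $\kappa$. So $\{l^\zeta_0:\zeta\in A_k\}$ is unbounded, and there is $i_0\ge k$ such that $\{l^\zeta_0(i_0):\zeta\in A_k\}$ is infinite. Pick $\xi\in W$ with
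\[
g_\xi(k)>\max\{v,i_0,\dots,i_k\},
\]
and then pick $\zeta\in A_k$ with $l^\zeta_0(i_0)>u^\xi_0(i_0)$.

We have $\Delta(\zeta,\xi)=k$ and $\max\{r_\zeta(k),r_\xi(k)\}=g_\xi(k)$. By \eqref{eq:osc} and the choice of $\zeta$, the numbers $i_0,\dots,i_k$ witness (A). Clause (B) holds because $f_m(\zeta)=s_m=f_m(\xi)$ for $m<k$, and $\sim$ is irreflexive. So $\zeta\sim\xi$, while $c(\zeta)=c(\xi)=e$.
\end{proof}

This proves Theorem \ref{tm:frame}, and with it Theorem \ref{tm:zfc}.

\mysubsection{The effect of Martin's Axiom}

The first assertion of Theorem \ref{tm:ma} follows from Theorem \ref{tm:zfc} and \eqref{k:ma}. We include the short direct argument, since it gives the second assertion too.

\begin{proof}[Proof of Theorem \ref{tm:ma}]
Fix $Y\in[X]^{\omega_1}$. Let $Q$ consist of the finite sets $a\subset Y\times\omega$ such that $y\in V_{n'}(y')$ for all $\seq{y,n},\seq{y',n'}\in a$, ordered by reverse inclusion.

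To see that $Q$ is ccc, consider conditions $a_\alpha=\{\seq{y^\alpha_i,n^\alpha_i}:i<d\}$ for $\alpha<\omega_1$. The open set $O_\alpha=\bigcap_{i<d}V_{n^\alpha_i}(y^\alpha_i)$ contains every $y^\alpha_i$. Since $R(X^d)=\omega$, there are $\alpha\ne\beta$ with $y^\alpha_i\in O_\beta$ and $y^\beta_i\in O_\alpha$ for all $i<d$. Then $a_\alpha\cup a_\beta\in Q$.

Under $MA_{\omega_1}$, ccc posets of size $\omega_1$ are $\sigma$-centered. So $Y\times\omega=\bigcup_{e<\omega}T_e$, where all finite subsets of each $T_e$ are in $Q$. Let $N_e$ be the projection of $T_e$ to $Y$. If $\seq{y,n}\in T_e$, then $y\in N_e\subset V_n(y)$. Hence the sets $N_e$ form a network for $Y$.

Now assume only that $Q$ has property K, and let neighborhoods $V_{n(y)}(y)$ be assigned to the points $y\in Y$. Uncountably many of the conditions $\{\seq{y,n(y)}\}$ are pairwise compatible. The corresponding points witness $C(\omega_1)$.
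\end{proof}

\section{Stick and the class $C(\omega_1)$}

We first force a space of size $\omega_2$, by a countably closed analogue of the forcing used for \cite[Theorem 1.7]{JSS}. Then we collapse $\omega_1$, as in Shelah's model for $\clubsuit+\neg CH$ in \cite{She}. Throughout this section, $\omega_1,\omega_2,\omega_3$ denote the cardinals of the ground model $V$, in which we assume CH.

Let $P$ consist of all $p=\seq{a,b,g,c}$ such that $a\in[\omega_2]^{\le\omega}$, $b\in[\omega_3]^{\le\omega}$, $g:a\times b\to2$, and $c$ is a partial function from $\{\seq{\alpha,\xi,\eta}\in a\times b\times b:\xi<\eta\}$ to $\omega_1$ satisfying
\begin{equation}\label{eq:P}
c(\alpha,\xi,\eta)=c(\alpha',\xi',\eta)\ \Longrightarrow\ g(\alpha',\xi)=g(\alpha,\xi).
\end{equation}
Ordered by coordinatewise reverse inclusion, $P$ is $\sigma$-closed. We can always enlarge $a$ and $b$, extending $g$ arbitrarily. We can also add any triple with $\xi<\eta$ to $\dom(c)$, by giving it an unused value.

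Call $p$ and $q$ {\em twins} if there are order isomorphisms $a_q\to a_p$ and $b_q\to b_p$ that fix $a_p\cap a_q$ and $b_p\cap b_q$ pointwise and carry $g_q,c_q$ to $g_p,c_p$. By CH and the $\Delta$-system lemma, among any $\omega_2$ conditions there are $\omega_2$ pairwise twins for which both the sets $a_p$ and the sets $b_p$ form $\Delta$-systems.

\begin{lemma}\label{lm:twin}
Twins $p,q$ have a common extension. Moreover, if $\alpha^*\in a_p\setminus a_q$ and $\xi^*\in b_q$ is above all elements of $b_p\cap b_q$, then the value $g(\alpha^*,\xi^*)$ in such an extension may be prescribed.
\end{lemma}

\begin{proof}
Let $\pi$ denote the isomorphisms from $q$ to $p$, extended by the identity on $a_p$ and $b_p$. Put $a=a_p\cup a_q$, $b=b_p\cup b_q$, $c=c_p\cup c_q$ and $g(\alpha,\xi)=g_p(\pi\alpha,\pi\xi)$. We have $c(\alpha,\xi,\eta)=c_p(\pi\alpha,\pi\xi,\pi\eta)$ on $\dom(c)$, so \eqref{eq:P} is inherited from $p$.

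The pair $\seq{\alpha^*,\xi^*}$ is in neither $\dom(g_p)$ nor $\dom(g_q)$. It can occur in \eqref{eq:P} only if $\dom(c)$ contains triples $\seq{\alpha,\xi^*,\eta}$ and $\seq{\alpha^*,\xi',\eta}$. The first must come from $q$ and the second from $p$. This gives $\xi^*<\eta\in b_p\cap b_q$, which is impossible. So we are free to change $g(\alpha^*,\xi^*)$.
\end{proof}

Consequently $P$ is $\omega_2$-cc, so it preserves cardinals and CH. In the extension $V_1=V^P$, let $g:\omega_2\times\omega_3\to2$ and $c$ be the generic functions, and put $U(\xi,e)=\{\alpha<\omega_2:g(\alpha,\xi)=e\}$. For $\eta\le\omega_3$ let $\tau_\eta$ be the topology on $\omega_2$ generated by the sets $U(\xi,e)$ with $\xi<\eta$. Then $X=\seq{\omega_2,\tau_{\omega_3}}$ is 0-dimensional, and by genericity it is $T_2$.

\begin{lemma}\label{lm:V1}
In $V_1$, each $\tau_\eta$ with $\eta<\omega_3$ has a network of size at most $\omega_1$, but no subspace of $X$ of size $\omega_2$ has such a network.
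\end{lemma}

\begin{proof}
For $\eta<\omega_3$ and $i<\omega_1$, let $N_i=\{\alpha:\exists\xi<\eta\ \,c(\alpha,\xi,\eta)=i\}$. By \eqref{eq:P},
\[
\alpha\in N_{c(\alpha,\xi,\eta)}\subset U(\xi,g(\alpha,\xi))\qquad(\alpha<\omega_2,\ \xi<\eta).
\]
So the finite intersections of the sets $N_i$ form a network for $\tau_\eta$.

Suppose that $p$ forces $\{\dot L_i:i<\omega_1\}$ to be a network for a subspace of size $\omega_2$. By recursion on $\nu<\omega_2$ we can choose $p_\nu\le p$, $\alpha_\nu\in a_{p_\nu}$, $\xi_\nu\in b_{p_\nu}$, $i_\nu<\omega_1$ and $e_\nu<2$ such that $\alpha_\nu\notin\bigcup_{\mu<\nu}a_{p_\mu}$, the ordinal $\xi_\nu$ is above $\bigcup_{\mu<\nu}b_{p_\mu}$, and
\[
p_\nu\Vdash\alpha_\nu\in\dot L_{i_\nu}\subset U(\xi_\nu,e_\nu).
\]
There are $\nu_0<\nu<\nu'$ whose conditions are pairwise twins in a $\Delta$-system, with $i_\nu=i_{\nu'}$. The root of the sets $a_p$ is included in $a_{p_{\nu_0}}$, so $\alpha_\nu\notin a_{p_{\nu'}}$. By Lemma \ref{lm:twin}, $p_\nu$ and $p_{\nu'}$ have a common extension with $g(\alpha_\nu,\xi_{\nu'})=1-e_{\nu'}$. But this extension forces $\alpha_\nu\in U(\xi_{\nu'},e_{\nu'})$, a contradiction.
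\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:stick}]
Let $V_2$ be the extension of $V_1$ by the poset $\omega_1^{<\omega}$. In $V_2$ the first two uncountable cardinals are $\omega_2$ and $\omega_3$. Give $X$ the topology generated by the same subbase as before.

As the poset has size $\omega_1$, every uncountable $Y\subset\omega_2$ in $V_2$ includes a set $Y'\in V_1$ of size $\omega_2$. By CH, the family $[\omega_2]^\omega$ of $V_1$ has size $\omega_2$, so it witnesses stick in $V_2$.

Any assignment of basic neighborhoods to points of $X$ takes its values in some $\tau_\eta$ with $\eta<\omega_3$. By Lemma \ref{lm:V1}, this topology has a countable network in $V_2$. Hence $X$ is in the class $C(\aleph_1)$ of $V_2$.

Finally, suppose that some uncountable $Y\subset X$ has a countable network in $V_2$. Then so does $Y'$. Let $\dot L_n$ for $n<\omega$ be names for the members of the latter network. The sets
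\[
\{\alpha\in Y':s\Vdash\alpha\in\dot L_n\}\qquad(s\in\omega_1^{<\omega},\ n<\omega)
\]
form in $V_1$ a network for $Y'$ of size at most $\omega_1$. This contradicts Lemma \ref{lm:V1}.
\end{proof}

\end{document}
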